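# Minimal covers of finite groups and the Detomi–Lucchini conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garonzi and Lucchini described the minimal covers by proper subgroups of a direct product of two finite groups. We prove a structure theorem for the minimal covers of an arbitrary finite group. The key result is that a normal subgroup contained in at least half of the members of a minimal cover is contained in all of them. We deduce the 2008 conjecture of Detomi and Lucchini that every non-abelian σ-elementary group is monolithic.

## 1. Introduction

All groups are finite. A *cover* of a non-cyclic group $G$ is a family of proper subgroups with union $G$. It is *minimal* if it has the least possible size, denoted $\sigma(G)$. For cyclic $G$ put $\sigma(G)=\infty$. The *kernel* of a cover is the largest normal subgroup of $G$ contained in all its members. A minimal cover with kernel $K$ is the preimage of a minimal cover of $G/K$.

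We always have $\sigma(G)\le\sigma(G/N)$. A non-cyclic group is *σ-elementary* if this inequality is strict for every normal subgroup $N\neq1$. Every non-cyclic group has a σ-elementary quotient with the same value of $\sigma$. A group is *monolithic* if it has a unique minimal normal subgroup, and *primitive* if it has a core-free maximal subgroup.

### Previous results

Garonzi and Lucchini [GL] proved that a minimal cover of $H_1\times H_2$ is lifted from $H_1$, from $H_2$, or from a quotient $C_p\times C_p$. This is the direct product case of the following conjecture.

**Conjecture** (Detomi–Lucchini [DL]). *Every non-abelian σ-elementary group is primitive and monolithic.*

The soluble case follows from Tomkinson's work [T]. Detomi and Lucchini showed that a non-abelian σ-elementary group is a subdirect product of primitive monolithic groups and has at most one abelian minimal normal subgroup. Garonzi [G] proved the conjecture under additional hypotheses on the associated almost simple groups. Garonzi, Kappe and Swartz [GKS] proved it when $\sigma(G)\le129$. To my knowledge the general case has remained open.

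### New results

**Theorem A.** *A normal subgroup of $G$ that is contained in at least half of the members of a minimal cover is contained in all of them.*

**Theorem B.** *Let $K$ be the kernel of any minimal cover of $G$. Then one of the following holds.*

1. *$G/K\cong C_p\times C_p$ for a prime $p$, and $\sigma(G)=p+1$.*
2. *$G/K\cong V^n\rtimes H$, where $n\ge1$, $H\ne1$ and $V$ is a faithful irreducible $\mathbb F_pH$-module. Moreover $\sigma(G)=\sigma(V\rtimes H)$.*
3. *$G/K$ is monolithic with non-abelian socle.*

**Theorem C.** *The Detomi–Lucchini conjecture is true. Thus $\sigma(G)$ is the minimum of $\sigma(X)$ over the quotients $X$ of $G$ that are primitive monolithic or of the form $C_p\times C_p$.*

The theorem of [GL] then extends to central and subdirect products.

**Corollary D.** *Let $A,B\trianglelefteq G$ with $[A,B]=1$, and let $K$ be the kernel of a minimal cover of $G$. Then $A\le K$, or $B\le K$, or $A/A'$ and $B/B'$ have a common irreducible quotient as $G$-modules. If $G=AB$ and neither $A$ nor $B$ lies in $K$, then $G/K\cong C_p\times C_p$ and both $A$ and $B$ map onto $C_p$.*

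For $G=A\times B$ this is the main theorem of [GL], with one small correction. The kernel in the last case is described there as a product $N_1\times N_2$, which it need not be: take $A=\langle e_1,e_2\rangle\cong C_p^2$, $B=\langle e_3\rangle\cong C_p$ and $K=\langle e_1e_3\rangle$.

Section 6 shows that "half" is best possible in Theorem A and that every $n$ occurs in Theorem B(2).

The strategy of bounding $\sigma(G)$ by twice a number of supplements of a minimal normal subgroup was proposed in [G]. The new ingredients here are a suitable choice of a block of simple factors and an averaging argument. Together they turn a cover of a single coset into a cover of all "generic" cosets without increasing its size. The classification of finite simple groups is used only through the inequalities (S1)–(S3) in Section 3.

## 2. Elementary lemmas

Lemmas 1–3 are known; see [GL, Lemma 3] and [DL, Lemma 18 and Proposition 10]. We include the short proofs.

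**Lemma 1.** *Let $X_1,\dots,X_\sigma$ be a minimal cover of $G$, and let $M_i\ge X_i$ be maximal subgroups. Then the $M_i$ are distinct and form a minimal cover with the same kernel.*

*Proof.* Only the last assertion needs proof. Let $F$ be the kernel of the new cover. By minimality there is $x\in M_i$ lying in no other $M_j$. Then $xF$ meets no $M_j$ with $j\ne i$. So $xF\subseteq X_i$, and $F\le X_i$. ∎

**Lemma 2.** *Let $R\trianglelefteq H$ and $H=R\langle u\rangle$. A family of subgroups covering $Ru$ covers every $z$ with $H=R\langle z\rangle$.*

*Proof.* Units modulo $|H:R|$ lift to units modulo $|H|$. So $z^j\in Ru$ for some $j$ coprime to $|H|$, and $z\in\langle z^j\rangle$. ∎

**Lemma 3.** *If $V$ is a non-central abelian minimal normal subgroup of $G$ with a complement $H$, then $\sigma(G)<2|V|$.*

*Proof.* Let $h\in H$. If $h$ centralises some $1\ne v\in V$, then $Vh\subseteq C_G(v)<G$. Otherwise the $V$-conjugates of $h$ fill $Vh$. So $G$ is covered by $|V|-1$ centralisers and $|V|$ conjugates of $H$. ∎

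The next lemma is an abstract form of a construction used for wreath products in [GM] and [G].

**Lemma 4.** *Let $H\le G$ have index $s$. Call $y\in G$ transitive if $\langle y\rangle$ is transitive on the right cosets of $H$.*

*(a) The non-transitive elements can be covered by at most $2^{s-1}-1$ proper subgroups of $G$.*

*(b) If $L<H$, the transitive elements $y$ with $y^s\in L$ can be covered by at most $|H:L|^{s-1}$ proper subgroups of $G$.*

*Proof.* (a) Take the stabilisers of the proper subsets of the coset space that contain the coset $H$.

(b) Consider the sets $\gamma$ of right cosets of $L$ such that $L\in\gamma$ and each right coset of $H$ contains exactly one member of $\gamma$. There are $|H:L|^{s-1}$ such sets. An element of $H$ stabilising $\gamma$ under right multiplication lies in $L$, so the stabiliser of $\gamma$ in $G$ is proper. A transitive $y$ with $y^s\in L$ stabilises the set $\{L,Ly,\dots,Ly^{s-1}\}$, which is of this kind. ∎

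## 3. Non-abelian minimal normal subgroups

Let $S$ be a non-abelian simple group, and let $m\ge5$ be the least index of a proper subgroup of $S$. We use three published facts.

* **(S1)** $|\mathrm{Out}(S)|<m$. This follows from [AG, Lemma 2.7].
* **(S2)** $m^2\le|S|$. See [L]; this is also recorded in [GKS, Section 3].
* **(S3)** If $S$ is not alternating, then $|S|<3^m$. Indeed, a primitive permutation group of degree $m$ not containing $A_m$ has order less than $3^m$ [M, Corollary 1.2].

Put
$$\mu=\max\{2,\ |S|^{1/(2m-2)}\}.$$

**Lemma 5.** *An automorphism $u$ of $S^b$ that permutes the simple factors transitively leaves invariant a non-normal subgroup of $S^b$ of order at least $\mu^b$.*

*Proof.* Suppose first that $b=1$. If $u$ fixes some $x\neq1$, put $T=\langle x\rangle$. Otherwise $x\mapsto x(x^u)^{-1}$ is injective, hence a bijection of $S$. In that case take a Sylow subgroup $P\neq1$, write $P^u=P^y$ with $y=x(x^u)^{-1}$, and put $T=P^x$. In both cases $T$ is $u$-invariant and $1<T<S$.

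If $S$ is not alternating, then $|S|<3^m\le4^{m-1}$. If $S=A_6$, then also $|S|<4^{m-1}$. In these cases $\mu=2$, and $T$ is large enough.

Otherwise $S=A_m$ and $u$ is induced by a permutation $\pi$. If $\pi$ is an $m$-cycle, take instead $T=\langle\pi\rangle\cap A_m$. If not, $\pi$ stabilises a subset of size $j$ with $0<j<m$. Take for $T$ its stabiliser in $A_m$, of order $j!(m-j)!/2\ge2^{m-3}$. Either way $|T|\ge m/2\ge\sqrt m$. Hence $|T|^{2m-2}\ge m^{m-1}\ge|S|$, and $|T|\ge\mu$.

For general $b$, apply this to the action of $u^b$ on the first factor, and take $T\times T^u\times\dots\times T^{u^{b-1}}$. ∎

Let $N=\prod_{i\in I}S_i\cong S^r$ be a minimal normal subgroup of $G$. Then $G$ acts transitively on $I$, and *block* will mean a block for this action, including singletons and $I$. For $J\subseteq I$ put $N_J=\prod_{i\in J}S_i$. A *full diagonal* subgroup of $N_J$ is one that projects isomorphically onto each $S_i$, $i\in J$. The next lemma is a standard part of the O'Nan–Scott theorem.

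**Lemma 6.** *A maximal subgroup $M$ of $G$ not containing $N$ has one of the following types.*

* **(P)** *$M\cap N=\prod_i(M\cap S_i)$, with $1<M\cap S_i<S_i$ for all $i$.*
* **(D)** *There is a block $D$, minimal among the blocks of size greater than $1$, such that $M\cap N$ is a direct product of full diagonal subgroups, one in $N_{D'}$ for each translate $D'$ of $D$.*
* **(C)** *$M\cap N=1$.*

*In types (P) and (D) we have $|G:M|\ge m^r$. In type (C) we have $|G:M|=|N|\ge2m^r$.*

*Proof.* Since $G=MN$, the groups $M$ and $G$ induce the same permutations on $I$. If $U$ is $M$-invariant and $M\cap N\le U<N$, then $MU\cap N=U$. So $MU<G$, and maximality gives $U=M\cap N$.

If the projections of $M\cap N$ to the $S_i$ are proper, apply this observation to their product. We obtain (P) or (C).

Otherwise $M\cap N$ is a subdirect product of the $S_i$. By Scott's lemma [S, p. 328], it is a direct product of full diagonal subgroups over a partition of $I$. This partition is $M$-invariant, so its parts are the translates of a block $D$, and $|D|\geq 2$. Suppose $D$ contains a block $D_0$ with $1<|D_0|<|D|$. The product of the projections of $M\cap N$ to the translates of $N_{D_0}$ is then $M$-invariant and lies strictly between $M\cap N$ and $N$, a contradiction.

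Finally, $|G:M|=|N:M\cap N|$. In type (D) this is at least $|S|^{r/2}\ge m^r$ by (S2). The other bounds are clear. ∎

**Lemma 7.** *Let $N$ be a non-abelian minimal normal subgroup of $X$, with $C_X(N)=1$ and $X=N\langle g\rangle$. Then $Ng$ can be covered by at most $2|N|/3$ proper subgroups of $X$.*

*Proof.* It suffices to cover $P=Ng\setminus\{1\}$, which is a union of conjugacy classes. Call $z\in P$ *isolated* if $\langle z,z'\rangle=X$ for every conjugate $z'\ne z$ of $z$.

Let $z$ be isolated. If $z,t\in L<X$, then $\langle z,z^t\rangle\le L$, so $z^t=z$. As $Z(X)=1$, it follows that $C_X(z)$ is the unique maximal subgroup containing $z$. A finite group with an abelian maximal subgroup is soluble [H], so $C_X(z)=\langle z\rangle C_N(z)$ is non-abelian. Hence $|C_N(z)|\ge6$, and $|C_X(z)\cap P|\ge5$.

If $x\in P$ commutes with isolated elements $z$ and $z'$, then both lie in the proper subgroup $C_X(x)$, so $C_X(z)=C_X(z')$. Thus distinct centralisers of isolated elements meet $P$ in disjoint sets. The union $P_0$ of these sets is therefore covered by at most $|P_0|/5$ proper subgroups.

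The set $P\setminus P_0$ is a union of conjugacy classes $Y$ of non-isolated elements. Join two distinct elements of $Y$ if they do not generate $X$. This graph is regular of positive degree. By Hall's marriage theorem, some permutation of $Y$ sends every vertex to a neighbour. Each of its cycles has length $\ell\ge2$, and its vertices are covered by $\lceil\ell/2\rceil\le2\ell/3$ edges. So $Y$ is covered by at most $2|Y|/3$ proper subgroups. Summing gives the result. ∎

## 4. The main inequality

**Proposition 8.** *Let $\mathcal M$ be a minimal cover of $G$ by maximal subgroups, and let $N$ be a non-abelian minimal normal subgroup of $G$. Suppose that exactly $k>0$ members of $\mathcal M$ do not contain $N$, and that exactly $d$ of these meet $N$ trivially. Then*
$$\sigma(G)<2k-d.$$

*Proof.* We keep the notation of Section 3. Let $\mathcal K$ be the set of the $k$ members not containing $N$. Let $\Omega$ be the set of elements of $G$ lying in no member of $\mathcal M\setminus\mathcal K$. Then $\Omega$ is a union of cosets of $N$ and is covered by $\mathcal K$. By minimality, $\Omega$ cannot be covered by fewer than $k$ proper subgroups. In particular it is non-empty.

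Each $M\in\mathcal K$ meets each coset of $N$ in $|M\cap N|=|N|/|G:M|$ elements. Counting in a coset contained in $\Omega$ and using Lemma 6, we get
$$1\le\frac{k-d}{m^r}+\frac d{|N|}.\tag{1}$$
Put $w=k-d/2$. Since $|N|\ge2m^r$, it follows that
$$m^r\le w\le k.\tag{2}$$
We must show that $\sigma(G)<2w$.

### Step 1. Choosing a block

Let $B$ be a block of size $b$, and put $s=r/b$. Its setwise stabiliser $G_B$ has index $s$ in $G$. Define
$$R_B=N_BC_G(N_B),\qquad Q_B=G_B/R_B.$$
Thus $R_B$ consists of the elements of $G_B$ that induce inner automorphisms of $N_B$. It contains $N$.

Call $B$ *small* if $|Q_B|<m^b$. Call $y\in G$ *$B$-generic* if $\langle y\rangle$ is transitive on the $s$ translates of $B$ and $R_By^s$ generates $Q_B$. This property depends only on the coset $Ny$.

**Claim 1.** *If $B$ is small, the elements that are not $B$-generic can be covered by fewer than $m^r$ proper subgroups. Hence $\Omega$ contains a $B$-generic element.*

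Put $q=|Q_B|$. Apply Lemma 4 with $H=G_B$, letting $L$ run over the preimages of the proper cyclic subgroups of $Q_B$. There are at most $q$ of these, each of index at most $q$. The number of subgroups needed is therefore at most
$$2^{s-1}-1+q^s<(q+1)^s\le m^{bs}=m^r.$$
The second assertion follows because $k\ge m^r$. This proves Claim 1.

Singletons are small by (S1). So, by Claim 1, some element of $G$ acts on $I$ as an $r$-cycle. Identify $I$ with $\mathbb Z/r\mathbb Z$ so that this element acts as $i\mapsto i+1$. Every block containing $0$ is then a subgroup of $\mathbb Z/r\mathbb Z$, and its translates under $G$ are its cosets.

For the rest of the proof, fix a small block $B\ni0$ of the largest possible size $b$, and a $B$-generic element $g\in\Omega$. Write
$$s=r/b,\qquad H=G_B,\qquad C=C_G(N_B),\qquad R=R_B.$$
For a subgroup of type (D), we always choose its block $D$ to contain $0$.

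### Step 2. Diagonal subgroups whose block is not contained in $B$

**Claim 2.** *If $M\in\mathcal K$ has type (D) and $D\not\subseteq B$, then $M\cap N_B=1$ and $|M\cap N|\le\mu^{r-b}$.*

Let $c=|D|$. The block $B\cap D$ is properly contained in $D$, so it equals $\{0\}$. Thus no coset of $D$ lies in $B$, which gives $M\cap N_B=1$.

The join of two $G$-invariant partitions is $G$-invariant. Hence $E=B+D$ is a block, of size $bc$. By the choice of $B$, it is not small.

Let $W$ be the kernel of the action of $G_E$ on the $c$ cosets of $B$ in $E$. Then $W\le G_B$ and $|G_E:W|\le c!$. We show that
$$W\cap R_B\le R_E.\tag{3}$$

Both sides contain $N$, and $G=MN$. So it suffices to consider $x\in M\cap W\cap R_B$. Such an $x$ fixes each $i\in B$, and hence each coset $i+D$ in $E$. It also fixes each coset of $B$ in $E$. Since $E=B\oplus D$, it fixes $E$ pointwise.

For $i\in B$, the element $x$ normalises the full diagonal subgroup $M\cap N_{i+D}$. The projections of this subgroup onto the factors $S_j$, $j\in i+D$, are isomorphisms commuting with the action of $x$. Since $x$ induces an inner automorphism of $S_i$, it does so on each of these $S_j$. Thus $x\in R_E$, proving (3).

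It follows that
$$m^{bc}\le|Q_E|\le|G_E:W\cap R_B|\le c!\,|Q_B|<c!\,m^b.$$
Applying the arithmetic–geometric mean inequality to $2,\dots,c$, we obtain
$$m^{c-1}\le m^{b(c-1)}<c!\le\Big(\frac{c+2}2\Big)^{c-1}.$$
Therefore $c-1\ge2m-2$, and so $\mu^{c-1}\ge|S|$. Since $bc\le r$,
$$|M\cap N|=|S|^{r/c}\le\mu^{r-r/c}\le\mu^{r-b}.$$
This proves Claim 2.

### Step 3. The case $s\ge2$

Partition $Ng$ into right cosets of $N_B$, which we call *slices*. The number of slices is $t=|N_B|^{s-1}$.

Let $\Sigma=N_By$ be a slice. For $x\in N_B$ we have
$$(xy)^s=x\,(yxy^{-1})\cdots(y^{s-1}xy^{-(s-1)})\,y^s\in Cxy^s.$$
Indeed, $y$ permutes the translates of $B$ in a single cycle, so the bracketed factors lie in groups $N_{B'}$ with $B'\cap B=\varnothing$. Since $Ry^s=Rg^s$, we deduce that
$$\bigcup_{z\in\Sigma}Cz^s=Rg^s.\tag{4}$$

For each $M\in\mathcal K$ and each slice $\Sigma$ meeting $M$, we shall define a subgroup $L(M,\Sigma)$ with
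$$C\le L(M,\Sigma)<H,\qquad z^s\in L(M,\Sigma)\ \text{ for all }z\in M\cap\Sigma.\tag{5}$$
At the same time we bound
$$f(M)=\sum_{\Sigma:\ \Sigma\cap M\ne\varnothing}|H:L(M,\Sigma)|^{s-1}.$$

*Case 1: $M$ has type (P), or has type (D) with $D\subseteq B$.* The subgroup $U=M\cap N_B$ is non-trivial and contains no $S_i$, so it is not normal in $N_B$. Put $L(M,\Sigma)=L=N_H(U)$. This contains $C$ and $M\cap H$, so (5) holds. Also $H=(M\cap H)N=LN_B$, whence $|H:L|\le|N_B:U|$.

The group $M\cap N$ is the direct product of $s$ conjugates of $U$, so $|M\cap Ng|=|U|^s$. A slice meeting $M$ does so in exactly $|U|$ elements. Hence $M$ meets exactly $|U|^{s-1}$ slices, and
$$f(M)\le|U|^{s-1}|N_B:U|^{s-1}=t.$$

*Case 2: $M$ has type (C), or has type (D) with $D\not\subseteq B$.* Here $M\cap N_B=1$. So $M$ meets exactly $|M\cap N|$ slices, each in one element.

Let $M\cap\Sigma=\{z\}$ and put $u=z^s$. Then $H=\langle u\rangle R$. Since $H$ is transitive on $B$ and $R$ fixes $B$ pointwise, $\langle u\rangle$ is transitive on $B$. By Lemma 5, $u$ normalises a non-normal subgroup $U$ of $N_B$ with $|U|\ge\mu^b$.

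Put $L(M,\Sigma)=L=N_H(U)$. Then (5) holds. Also $H=\langle u\rangle CN_B=LN_B$, so $|H:L|\le|N_B|/\mu^b$. Thus
$$f(M)\le t\,\frac{|M\cap N|}{\mu^{r-b}}.$$
In type (D) this is at most $t$, by Claim 2. In type (C) it is at most $t/2$, since $\mu\ge2$ and $r>b$.

Summing over both cases gives
$$\sum_{M\in\mathcal K}f(M)\le(k-d)t+dt/2=wt.$$
As there are $t$ slices, some slice $\Sigma$ satisfies
$$\sum_{M\in\mathcal K:\ M\cap\Sigma\ne\varnothing}|H:L(M,\Sigma)|^{s-1}\le w.\tag{6}$$

The family $\mathcal K$ covers $\Sigma$, because $\Sigma\subseteq Ng\subseteq\Omega$. By (4) and (5), the subgroups $L(M,\Sigma)$ appearing in (6) cover $Rg^s$. By Lemma 2, they cover every element that generates $H$ modulo $R$. In particular, their union contains $y^s$ for every $B$-generic element $y$ of $G$.

By Lemma 4(b) and (6), all the $B$-generic elements can therefore be covered by at most $w$ proper subgroups of $G$. Claim 1 and (2) now give
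$$\sigma(G)<w+m^r\le2w.$$

### Step 4. The case $s=1$

Now $H=G$ and $C=C_G(N)$. The group $G/R$ is cyclic of order $q<m^r$, generated by $Rg$. Let $\omega$ be the number of primes dividing $q$. The elements that are not $B$-generic lie in the $\omega$ maximal subgroups containing $R$. By Lemma 2, adding any family of proper subgroups that covers $Rg$ gives a cover of $G$.

We use two such families. For the first, replace each $M\in\mathcal K$ of type (P) or (D) by $N_G(M\cap N)$. Replace each $M$ of type (C) by $C\langle z\rangle$, where $M\cap Ng=\{z\}$; a similar replacement is used in [GL]. These subgroups are proper, contain $C$ and cover $Ng$, so they cover $Rg$. The second family comes from Lemma 7 applied to $G/C$. We obtain
$$\sigma(G)\le\omega+k\qquad\text{and}\qquad\sigma(G)\le\omega+\tfrac23|N|.\tag{7}$$

If $k-d>\omega$, the first inequality finishes the proof. So suppose that $k-d\le\omega$.

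We have $\omega\le\frac27m^r$. For $\omega\le1$ this follows from $m\ge5$. For $\omega\ge2$ it follows from
$$m^r\ge q+1\ge(\omega+1)!+1\ge7\omega/2.$$
Also $|S|\ge\max\{60,m^2\}>6m$, so $|N|>6m^r\ge21\omega$. Now (1) gives
$$\sigma(G)\ge d\ge\Big(1-\frac\omega{m^r}\Big)|N|\ge\frac57|N|=\frac23|N|+\frac{|N|}{21}>\frac23|N|+\omega.$$
This contradicts (7), and the proposition is proved. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** Let $K$ be the kernel of the cover, and let $N\trianglelefteq G$ with $N\not\le K$. We must show that the number $k$ of members not containing $N$ satisfies $\sigma(G)<2k$.

Enlarging the members does not increase $k$. So by Lemma 1 we may assume that they are maximal. Passing to $G/K$, we may assume that $K=1$. Shrinking $N$ does not increase $k$ either, so we may assume that $N$ is a minimal normal subgroup. Note that $k>0$, as $K=1$.

If $N$ is non-abelian, apply Proposition 8. If $N$ is abelian, the $k$ members are complements of $N$. By minimality, some coset of $N$ is disjoint from all the other members. Each complement meets this coset in one element, so $k\ge|N|$.

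If $N$ is not central, Lemma 3 gives $\sigma(G)<2|N|\le2k$. If $N$ is central, it has prime order $p$, and its $k\ge p\ge2$ complements are normal of index $p$. Then $G$ maps onto $C_p\times C_p$, so $\sigma(G)\le p+1<2p\le2k$. ∎

The next lemma also follows from the result of [DL] on abelian minimal normal subgroups quoted in the introduction.

**Lemma 9.** *Let $V$ be a faithful irreducible $\mathbb F_pH$-module, with $H\ne1$, and let $G_n=V^n\rtimes H$. Then $\sigma(G_n)=\sigma(G_1)$ for all $n\ge1$.*

*Proof.* Otherwise $\sigma(G_n)<\sigma(G_{n-1})$ for some $n\ge2$. Take a minimal cover of $G_n$. Every maximal subgroup $L\cong G_{n-1}$ belongs to it, since otherwise intersecting the members with $L$ would give $\sigma(L)\le\sigma(G_n)$.

Let $W_1\ne W_2$ be maximal submodules of $V^n$. The subgroups $W_1H$ and $W_2H$ are isomorphic to $G_{n-1}$. They are maximal, non-normal and of index $|V|$, and they are not conjugate. Their conjugates give $2|V|$ members of the cover. But $\sigma(G_n)\le\sigma(G_1)<2|V|$ by Lemma 3. ∎

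**Proof of Theorem B.** By Lemma 1 we may assume that the members are maximal and that $K=1$. In particular the Frattini subgroup $\Phi(G)$ is trivial.

Suppose that $N_1\ne N_2$ are minimal normal subgroups. Let $\mathcal K_i$ be the set of members not containing $N_i$. By Theorem A, $\mathcal K_1\cap\mathcal K_2\neq\varnothing$.

Let $M$ be any member of this intersection. The subgroup $M\cap N_1$ is normalised by $M$ and centralised by $N_2$. It is therefore normal in $MN_2=G$, and so is trivial. Likewise $M\cap N_2=1$. Thus $|N_1|=|G:M|=|N_2|$, and the $N_i$ are both abelian or both non-abelian.

Suppose they are non-abelian, and let $k_i,d_i$ be as in Proposition 8. We have just shown that $|\mathcal K_1\cap\mathcal K_2|\le\min\{d_1,d_2\}$. Hence
$$\sigma(G)\ge|\mathcal K_1\cup\mathcal K_2|\ge\Big(k_1-\frac{d_1}2\Big)+\Big(k_2-\frac{d_2}2\Big)>\sigma(G),$$
a contradiction.

So both are abelian. Then $M\cap N_1N_2$ is normal in $G$ and complements each $N_i$ in $N_1N_2$. Therefore $N_1\cong N_2$ as $G$-modules.

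Consequently, either case 3 of the theorem holds, or the socle of $G$ is $V^n$ for an irreducible $\mathbb F_pG$-module $V$. Assume the latter. By Gaschütz's theorem, an abelian normal subgroup meeting $\Phi(G)$ trivially has a complement, so $G=V^n\rtimes H$. The subgroup $C_H(V)$ is normal in $G$ and meets the socle trivially, so it is trivial. If $H\ne1$, Lemma 9 gives case 2.

Finally let $H=1$. Then $G=C_p^n$ with $n\ge2$, and $\sigma(G)\le p+1$. Fix a member $M$. Every other member contains exactly a fraction $1/p$ of $G\setminus M$. So there are exactly $p$ other members, and they partition $G\setminus M$. As $M$ was arbitrary, the intersection of any two members lies in every member, and hence is trivial. Thus $n=2$, which is case 1. ∎

**Proof of Theorem C.** Let $G$ be σ-elementary. Every minimal cover of $G$ has trivial kernel, so Theorem B applies with $K=1$. In case 1, $G\cong C_p\times C_p$.

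In case 2, the quotient $V\rtimes H$ has the same covering number as $G$, so $n=1$. Then $V$ is a self-centralising minimal normal subgroup and $H$ is a core-free maximal subgroup. So $G$ is primitive and monolithic.

In case 3, the socle is not nilpotent, so some maximal subgroup does not contain it. That subgroup is core-free, so again $G$ is primitive and monolithic.

The last assertion follows by passing to a σ-elementary quotient with the same covering number. ∎

**Proof of Corollary D.** Suppose that the images $\bar A,\bar B$ in $G/K$ are both non-trivial. As they commute, case 3 of Theorem B is impossible.

In cases 1 and 2, the socle of $G/K$ is a power of one irreducible module $V$, and it equals the centraliser of each minimal normal subgroup. Each of $\bar A,\bar B$ centralises a minimal normal subgroup contained in the other. So both lie in the socle, and both map onto $V$.

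If moreover $G=AB$, then $G/K$ is abelian. So case 1 holds and $V\cong C_p$. ∎

## 6. Sharpness

Let $V=\mathbb F_q^{\,e}$ with $e\ge3$, and let $1\le n\le e+1$. Let $G\cong V^n\rtimes\mathrm{GL}(V)$ be the group of invertible linear maps of $W=V\oplus\mathbb F_q^{\,n}$ that preserve $V$ and act trivially on $W/V$. It is proved in [GKS] that
$$\sigma(\mathrm{AGL}(e,q))=\frac{q^{e+1}-1}{q-1}.$$
By Lemma 9 this is also $\sigma(G)$.

Choose a subspace $U$ of dimension $e+1$ with $U+V=W$. For each $g\in G$, the map $g-1$ sends $U$ into $V$, so $g$ fixes a non-zero vector of $U$. The pointwise stabilisers of the $(q^{e+1}-1)/(q-1)$ one-dimensional subspaces of $U$ therefore form a minimal cover. Its kernel is trivial, because $U$ generates $W$ as a $G$-module. So every $n\ge1$ occurs in Theorem B(2).

For $n=1$ and $q=2$, the normal subgroup of translations lies in exactly $2^e-1$ of the $2^{e+1}-1$ members. Hence the constant $1/2$ in Theorem A cannot be lowered.
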